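\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,mathtools,geometry,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\uu}{\mathfrak{u}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\dom}{\operatorname{dom}}

\begin{document}

\title{Riemannian surfaces with prescribed Neumann spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Neumann Laplacian, inverse spectral problem, spectral gaps, essential spectrum, discrete spectrum}

\begin{abstract}
We determine which sets occur as the spectrum of the Neumann Laplacian on a connected, not necessarily complete, Riemannian manifold of finite volume. They are exactly the closed sets $\Sigma\subset[0,\infty)$ which contain $0$ and satisfy
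\[
\dist(\lambda,\Sigma)=O(\sqrt\lambda),\qquad\lambda\to\infty .
\]
Every such set is the entire spectrum of a surface of constant negative curvature. Its accumulation points form the essential spectrum and its isolated points form the discrete spectrum.
\end{abstract}

\maketitle

\section{Introduction}

In the absence of regularity assumptions the spectrum of a Laplacian is very flexible. R.~Hempel, L.~Seco, and B.~Simon \cite{HSS} realized every closed subset of $[0,\infty)$ as the essential spectrum of the Neumann Laplacian on a bounded domain. R.~Hempel, T.~Kriecherbauer, and P.~Plankensteiner \cite{HKP} prescribed in addition a bounded part of the discrete spectrum. J.~Behrndt and A.~Khrabustovskyi \cite{BK} obtained a result of the same type for Schr\"odinger operators with $\delta$-interactions on a bounded interval; their paper is our starting point. For Riemannian manifolds, Y.~Colin de Verdi\`ere \cite{CdV} prescribed finitely many eigenvalues, and M.~Mukherjee \cite{Mu} recently gave an approximate version in constant negative curvature. Manifolds with spectral gaps were constructed by J.~Lott \cite{Lo} and O.~Post \cite{Po}, and A.~Khrabustovskyi \cite{Kh} located finitely many gaps approximately.

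None of these results controls the discrete spectrum at high energies. They work by connecting simple pieces weakly, and the higher eigenvalues of the pieces stay almost where they are. A piece of dimension $d$ has about $k^{d-1}$ eigenfrequencies $\sqrt\lambda$ per unit interval near $k$. To prescribe the whole spectrum one has to move all of them, by amounts which need not tend to zero. Moreover, whatever is attached for this purpose has higher eigenvalues of its own.

\subsection{Setting of the problem and the main result}

Let $M$ be a smooth Riemannian manifold of positive dimension, without boundary but possibly incomplete. Its Neumann Laplacian $-\Delta_M^N$ is the self-adjoint operator in $L^2(M)$ associated with the form $\|\nabla u\|^2$ on $H^1(M)$. For an open subset of $\R^d$ this is the operator studied in \cite{HSS,HKP}. We ask which sets are spectra of such operators.

\begin{theorem}\label{th:main}
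For a set $\Sigma\subset\R$ the following statements are equivalent.
\begin{itemize}
\item[(i)] $\Sigma=\sigma(-\Delta_M^N)$ for a connected Riemannian manifold $M$ of finite volume.
\item[(ii)] $\Sigma=\sigma(-\Delta_M^N)$ for a connected surface $M$ of finite area and constant negative curvature.
\item[(iii)] $\Sigma$ is closed, $0\in\Sigma\subset[0,\infty)$, and
\begin{equation}\label{gap}
\dist(\lambda,\Sigma)=O(\sqrt\lambda),\qquad\lambda\to\infty .
\end{equation}
\end{itemize}
Moreover, let $\Lambda\subset\Sigma$ be any subset which also satisfies \eqref{gap}. Then the surface in {\rm(ii)} can be chosen such that
\[
\sigma_{\rm ess}(-\Delta_M^N)=\{\text{accumulation points of }\Sigma\},\qquad
\sigma_{\rm disc}(-\Delta_M^N)=\{\text{isolated points of }\Sigma\},
\]
and all discrete eigenvalues outside $\Lambda$ are simple.
\end{theorem}

The implication (i)$\Rightarrow$(iii) is elementary. If $r$ is a distance function which is smooth on the support of $\chi\in C_c^\infty(M)$, then $\|(\Delta+k^2)(\chi e^{ikr})\|=O(k)$, and this gives \eqref{gap}. The paper is devoted to (iii)$\Rightarrow$(ii).

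\begin{corollary}
A sequence $0=\lambda_0<\lambda_1<\dots\to\infty$ is the sequence of distinct Neumann eigenvalues of a connected manifold of finite volume with purely discrete spectrum if and only if $\lambda_{n+1}-\lambda_n=O(\sqrt{\lambda_n})$.
\end{corollary}

For instance, there is a surface with purely discrete spectrum $\{n^2:n\ge0\}$. There is another whose nonzero eigenvalues are the positive ordinates of the zeros of the Riemann zeta function. The primes $p_n$ occur in this way if and only if $p_{n+1}-p_n=O(\sqrt{p_n})$.

\begin{remark}
Our surfaces are incomplete and of infinite topological type. The multiplicities at the isolated points of $\Sigma$ which belong to $\Lambda$ are finite, but we do not prescribe them. We do not know whether Theorem~\ref{th:main} holds for bounded Euclidean domains, or with a given dimension $d\ge3$ in (ii).
\end{remark}

\subsection{Sketch of the proof strategy}

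The surface is assembled from small hyperbolic squares. At first they are joined by nonlocal terms in the quadratic form, which we call springs. A spring of \emph{positive} strength can be imitated by many tiny handles, as in the homogenization theory of manifolds \cite{BMK,AP}. The use of a network as an intermediate model goes back to \cite{CdV}. There are four steps.

\medskip\noindent\textbf{1) Model operator.}
For every integer frequency $\omega$ we attach chains of resonators to a thin neighbourhood of the boundary of the squares built earlier. We prove that almost all the mass of every approximate eigenfunction lies in these chains, with constants independent of the frequency. This is a resolvent estimate of the kind used in control theory \cite{BZ}. Its proof uses a multiplier of Morawetz type \cite{Mo}.

\medskip\noindent\textbf{2) Moving the eigenvalues.}
By the first step, a small symmetric matrix acting on the resonators can shift all eigenfrequencies independently by up to a fixed amount. After rescaling, \eqref{gap} says that this is enough to reach $\Sigma$.

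\medskip\noindent\textbf{3) Restoring positivity.}
The matrix has entries of both signs, so it cannot be built from handles. If there are $N$ chains of frequency $\omega$, a random rotation makes its entries so small that they are dominated by a uniform background of springs of norm about $\omega\sqrt N$. This must be small compared with $\omega^2$. Thus we need $N\ll\omega^2$, and this is where the dimension two is used.

\medskip\noindent\textbf{4) Fully coupled operator.}
The springs are replaced by handles in successive generations. Each generation creates new geometry, which is then taken into account by the resonators of much higher frequency. In the limit no springs remain.

\subsection{Structure of the paper}

Section~\ref{sec:springs} treats springs and handles. The model operator is defined in Section~\ref{sec:model}, and the localization estimate is proved in Section~\ref{sec:loc}. Steps 2 and 3 are carried out in Section~\ref{sec:partly}. Section~\ref{sec:ind} contains the induction, and Section~\ref{sec:limit} the passage to the limit. Appendix~\ref{app} provides an estimate for a finite chain.

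\section{Springs and handles}\label{sec:springs}

\subsection{Sheets and handles}

A \emph{sheet} is a copy of a square $Q=(0,h_Q)\times(1,1+h_Q)$, $h_Q\le\frac12$, with the metric $y^{-2}(dx^2+dy^2)$. Areas $|X|$ and $L^2$-norms refer to this metric, which is comparable to the Euclidean one. The Dirichlet integral is the Euclidean one. We write $\bar u_X$ for the mean of $u$ over $X$, and $e_X=|X|^{-1/2}1_X$.

Take two disjoint closed horizontal segments, called \emph{slits}, at heights $y_0\le y_1$, the second being $a=y_1/y_0$ times as long as the first. Remove them, and glue the lower bank of the first to the upper bank of the second by an isometry $z\mapsto az+b$, $b\in\R$. The result is a \emph{handle}, and the open segment created by the gluing is its \emph{mouth}. The other two banks and the tips become part of the boundary. In this section $S$ is a finite union of sheets with finitely many handles whose slits are disjoint. It is a smooth surface of curvature $-1$.

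Let $X$ be a rectangle in a sheet with ratio of sides at most $2$, and suppose that the slits in $X$ have total length at most half of its width. Then almost all horizontal lines and half of the vertical lines in $X$ avoid the slits. Integration along these lines gives
\begin{equation}\label{poincare}
\|u-\bar u_X\|_X\le C\operatorname{diam}(X)\|\nabla u\|_X .
\end{equation}
We always assume that the sheets themselves satisfy this condition on the slits.

\subsection{Springs}

Let $X,Y$ be finite unions of rectangles, with normalized area measures $\mu_X,\mu_Y$. The \emph{spring} of \emph{conductance} $c$ with ends $X,Y$ is the form
\[
c\iint|u(z)-u(z')|^2\,d\mu_X(z)\,d\mu_Y(z').
\]
It corresponds to the bounded operator
\[
\frac c{|X|}1_X+\frac c{|Y|}1_Y-g\,(e_X\otimes e_Y+e_Y\otimes e_X),\qquad g=\frac c{\sqrt{|X||Y|}} .
\]
We call $c/|X|$ the \emph{load} on $X$ and $g$ the \emph{coupling}. If a family of positive springs has total load at most $a$ on its first ends and at most $b$ on its second ends, then $\|\sum g\,e_X\otimes e_Y\|\le\sqrt{ab}$. A spring between unions of sheets is a sum of springs between single sheets, and springs between the same two sheets will be added up. If $X=Y=Q$ is a sheet, the spring is called \emph{internal}; it equals $2g\|u-\bar u_Q\|_Q^2$.

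Let $V$ be a real symmetric operator on the span of the $e_Q$ which annihilates the constants. Then $V$ is a sum of springs of either sign. The coupling of $Q\ne Q'$ is $-(Ve_Q,e_{Q'})$, and the internal coupling of $Q$ is $-\frac12(Ve_Q,e_Q)$.

We also use springs whose ends are horizontal segments with normalized length measure. By the \emph{projections} of a set we mean its projections onto the two axes in each sheet.

\begin{lemma}\label{lem:move}
Let $\mathfrak s$ be a positive spring with ends $X,Y$ and coupling $g$, and let $\eps>0$. There is a finite sum $\mathfrak s'$ of positive springs between closed horizontal segments in $X\cup Y$, disjoint from each other and from the slits and with projections of measure less than $\eps$, such that
\begin{itemize}
\item[(a)] $|\mathfrak s'[u]-\mathfrak s[u]|\le\eps\|u\|\|\nabla u\|$.
\end{itemize}
If $X,Y$ are sheets, one may instead require that
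\begin{itemize}
\item[(b)] the segments lie within distance $\eps$ of the lower edges, and
\[
|\mathfrak s'[u]-\mathfrak s[u]|\le Cg\,(h_X+h_Y)\|u\|_{X\cup Y}\|\nabla u\|_{X\cup Y}.
\]
\end{itemize}
\end{lemma}

\begin{proof}
Divide $X$ into small rectangles without slits. Concentrate the measure of each on a thin vertical strip, and then on many horizontal cross-sections of this strip. Integrating first horizontally and then vertically, we obtain a probability measure $\mu_X'$ with
\begin{equation}\label{move}
\Big|\int\phi\,d\mu_X'-\int\phi\,d\mu_X\Big|\le\eta_X\int|\nabla\phi|\,d\mu_X ,
\end{equation}
where $\eta_X$ is as small as we wish. In case (b) we first move the measure horizontally to the vertical lines which avoid the slits, and then vertically to a thin strip at the lower edge. This gives \eqref{move} with $\eta_X=Ch_X$.

Put $\alpha_X^2=\int|u|^2d\mu_X$ and $\beta_X^2=\eta_X^2\int|\nabla u|^2d\mu_X$. By \eqref{move} the mean of $|u|^2$ changes by at most $2\alpha_X\beta_X$. The mean of $u$ changes by a number $d$ with
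\[
|d|^2\le\min\{\beta_X^2,\,4\alpha_X^2+4\alpha_X\beta_X\}\le8\alpha_X\beta_X .
\]
Treat $Y$ in the same way. On expanding $|u(z)-u(z')|^2$ we see that the spring changes by at most $Cc(\alpha_X+\alpha_Y)(\beta_X+\beta_Y)$. This gives both statements.
\end{proof}

The next lemma is a variant of known homogenization results; cf.\ \cite{BMK,AP}. We prove the version we need.

\begin{lemma}\label{lem:handles}
Let $\h$ be the sum of the Dirichlet integral on $S$, a bounded form, and finitely many positive springs between segments as in Lemma~\ref{lem:move}. One can replace each of these springs by handles with slits on its two ends in such a way that the resulting operators converge to the operator of $\h$ in the norm resolvent sense, and the total length of the new slits tends to zero.
\end{lemma}

\begin{proof}
Consider a spring of conductance $c$ between segments $I,I'$, and divide both into $n$ equal parts. For $1\le i,j\le n$ choose $z_{ij}$ in the $i$th part of $I$ and $z_{ij}'$ in the $j$th part of $I'$. The points chosen for all the springs can be kept at mutual distances of order at least $n^{-2}$. Join $z_{ij}$ to $z_{ij}'$ by a handle whose shorter slit has length $r=e^{-\pi n^2/c}$. Call the new surface $S^n$ and the new form $\h_n$. Surround each point by a disc of radius $n^{-5}$.

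Let $u_n\in H^1(S^n)$ be bounded. Replace $u_n$ in the inner half of each disc by an extension from the outer annulus. We obtain a bounded sequence $\tilde u_n\in H^1(S)$, and $\|u_n-\tilde u_n\|\to0$ by the Poincar\'e inequality in the slit discs. Along a subsequence, $\tilde u_n\to u$ weakly in $H^1(S)$ and strongly in $L^2$.

Let $a_{ij},a_{ij}'$ be the means of $u_n$ over the boundaries of the discs. Each of the two annuli with radii $2r$ and $n^{-5}$ has resistance $(1+o(1))n^2/(2c)$. The means over the two circles of radius $2r$ differ by at most $C\|\nabla u_n\|$, the norm being taken over the glued inner discs, by scale invariance. Hence the Dirichlet integral over the two discs is at least
\[
(1+o(1))\,cn^{-2}|a_{ij}-a_{ij}'|^2 .
\]
Let $a_i$ be the mean of $\tilde u_n$ over a square of side $C/n$ around the $i$th part of $I$. Then $|a_{ij}-a_i|^2$ is at most $C\log n$ times the Dirichlet integral over this square, so $n^{-2}\sum_{i,j}|a_{ij}-a_i|^2\to0$. The step functions $(a_i)$ converge in $L^2(I)$ to the trace of $u$. The same holds on $I'$. Since the total area of the discs tends to zero, we get $\liminf\h_n[u_n]\ge\h[u]$.

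Conversely, let $u\in H^1(S)$ be Lipschitz near the segments; such functions are dense. Give $u_n$ the value $\frac12(u(z_{ij})+u(z_{ij}'))$ on the two discs of radius $2r$, and pass to $u$ by a logarithmic cut-off in the annuli. Then $u_n\to u$ in $L^2$ and $\h_n[u_n]\to\h[u]$.

By the variational characterization of the resolvents $\mathcal R_n,\mathcal R$ at a large negative number, these two facts show that $\mathcal R_nf_n\to\mathcal Rf$ whenever $f_n\to f$ weakly. As $\mathcal R$ is compact, this is convergence in norm.
\end{proof}

\begin{lemma}\label{lem:fill}
Given $\eps>0$ and finitely many $f_i\in L^2(S)$, there is $\varrho>0$ with the following property. Let $F\subset S$ be closed and disjoint from the mouths, with projections of measure at most $\varrho$. Let $u\in H^1(S\setminus F)$, $|u|\le1$, $\|\nabla u\|\le1$. Then there is $v\in H^1(S)$ with $|v|\le1$, $\|v\|_{H^1}^2\le\|u\|_{H^1}^2+\eps$ and $|(u-v,f_i)|\le\eps$.
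\end{lemma}

\begin{proof}
Otherwise there are counterexamples $F_n,u_n$ with $\varrho_n\to0$. Extend $u_n$ and $\nabla u_n$ by zero, and pass to weak limits $v$ and $\mathbf v$. Integrate by parts against a test function along the horizontal or vertical lines which avoid $F_n$. The other lines fill an area which tends to zero, so $\nabla v=\mathbf v$ on $S$. By weak lower semicontinuity, $v$ has the required properties for large $n$. This is a contradiction.
\end{proof}

\section{The model operator}\label{sec:model}

Put $\tau=10^{-4}$. We shall fix, in this order, a large power of two $D$, a large number $K_0=2^{m_0}$, and a small $\delta>0$. We set
\[
R=D^4,\qquad A_\nu=2^\nu D^2K_0\quad(\nu\ge0).
\]
From now on $C$ denotes absolute constants, and $C_*$ denotes constants depending only on $D$ and $K_0$. The symbol $o(1)$ stands for a quantity which tends to zero as $K_0\to\infty$ for fixed $D$, uniformly in everything else. The interval $[K,2K)$ with $K=2^m$, $m\ge m_0$, is called \emph{octave} $m$.

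Every sheet has a \emph{label} $\omega$ and carries the internal spring $\omega^{20}\|u-\bar u_Q\|_Q^2$. There are three kinds of sheets:
\begin{itemize}
\item the \emph{root} $Q_0$, with label $K_0^{1/8}$ and area $K_0^{-1/8}$;
\item the \emph{resonators}, with integer labels $\omega\ge K_0$;
\item the \emph{extra sheets} $Q^l$, $l=1,2,\dots$, whose labels $L_l>A_0$ are distinct powers of two and whose areas are $L_l^{-13}$.
\end{itemize}
The resonators are built octave by octave. Those of octave $m$ will have
\begin{equation}\label{size}
\text{total area}\le K^{-1+\tau},\qquad\text{total perimeter}\le K^{1+\tau}.
\end{equation}

\subsection{The weights and the cells}

In Section~\ref{sec:ind} we choose integers $m_\nu\ge2m_{\nu-1}$ and finite unions $\Gamma_\nu$ of horizontal segments, $\nu\ge1$. The handles of \emph{generation} $\nu$ have their slits on $\Gamma_\nu$. We write $S_\nu$ for the union of the sheets built so far, with the handles of generations at most $\nu$. We put $S_{-1}=S_0$ and $\Gamma_0=\emptyset$.

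\begin{hypothesis}\label{hyp}
For $\nu\ge1$ and $K=2^{m_\nu}$ the following holds.
\begin{itemize}
\item[(i)] $\Gamma_\nu$ lies in sheets with labels less than $A_\nu$, and $A_\nu\le K^{\tau/2}$.
\item[(ii)] The segments of $\Gamma_\nu$ and the slits of $S_{\nu-1}$ together have number and total length at most $K^{\tau/2}$. Their lengths, mutual distances, distances from the edges and nonzero differences of heights are at least $K^{-\tau/2}$. Their $K^{-\tau}$-neighbourhoods cover at most the fraction $K^{-\tau/4}$ of each sheet.
\item[(iii)] The slits of generation $\nu$ have total length at most $2^{-\nu}K^{-2}$.
\end{itemize}
\end{hypothesis}

Let now $m_\nu\le m<m_{\nu+1}$, $K=2^m$ and $t=K^{-\tau}$. A sheet is called \emph{old} if its label is at most $K^{\tau/2}$, \emph{young} if its label exceeds $K^{1/9}$, and \emph{intermediate} otherwise. Let $Z_m$ be the union of the intermediate sheets, the boundary of the old part of $S_{\nu-1}$, and $\Gamma_\nu$. By mollification choose a smooth $\psi_m:S_{\nu-1}\to[0,1]$ which equals $1$ within distance $t$ of $Z_m$, vanishes beyond distance $3t$, and satisfies $|\nabla^j\psi_m|\le Ct^{-j}$ for $j\le2$. As $\psi_m=1$ near $\Gamma_\nu$, it is smooth on $S_\nu$ as well. By \eqref{size} for the lower octaves and by Hypothesis~\ref{hyp}, its support has area at most $K^{-0.49\tau}$. Define
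\[
w_m=\max\Big\{K^{-3\tau},\ \sup_{m'\ge m_0}2^{\tau m'-|m-m'|/40}\psi_{m'}\Big\}.
\]
Only the terms with $|m'-m|<m/50$ matter, and
\begin{equation}\label{weights}
K^\tau\psi_m\le w_m\le K^\tau,\qquad w_{m'}\le2^{|m-m'|/40}w_m,\qquad|\nabla w_m|\le K^{3\tau}.
\end{equation}

Divide each sheet with label at most $K^{1/8}$ into rectangles with sides between $\ell_m/2$ and $\ell_m=K^{-1-\tau/10}$, such that $\Gamma_\nu$ and the slits of $S_{\nu-1}$ lie on their edges. The rectangles $\Box$ on which $w_m\not\equiv K^{-3\tau}$ are the \emph{cells} of octave $m$, and $w_\Box$ is the mean of $w_m$ over $\Box$. There are at most $K^{2-\tau/4}$ cells, and there are none if $K<K_0^{1.1}$. By Hypothesis~\ref{hyp}(iii), \eqref{poincare} holds on every cell, also after later handles have been added. On sheets without segments we let $\psi_m$ and the cells depend only on the label and the size of the sheet.

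\subsection{The resonators}

Let $I_m$ consist of the cells of octave $m$ and of the pairs of integers $(\omega',r')$ with $\max\{K_0,K/2\}\le\omega'<4K$ and $7\le r'\le R$. We regard $I_m$ as a subset of $\{1,\dots,N\}$, where $N=\lceil K^{2-\tau/10}\rceil$. Then $\#I_m/N=o(1)$.

For each integer $\omega\in[K,2K)$ we take resonators $Q(\omega,r,i)$ with label $\omega$. Here $i\in I_m$ if $1\le r\le6$, and $1\le i\le N$ if $7\le r\le R$. They have area $\omega^{-13}$, except that for cells
\[
|Q(\omega,1,\Box)|=w_\Box|\Box|\,\omega^{-2},\qquad|Q(\omega,r,\Box)|=\omega^{-(5+3r)/2}\quad(2\le r\le6).
\]
The resonators $Q(\omega,1,\Box)$ are called \emph{heavy} and all others \emph{light}. The heavy ones have areas between $K^{-4-4\tau}$ and $K^{-4+\tau}$. Since the sheets built earlier have total area less than $1$, \eqref{size} follows. For $r\ge7$ the set $Y(\omega,r)=\bigcup_iQ(\omega,r,i)$ is called a \emph{layer}. Let $B$ be the union of the sheets with labels less than $A_0$; it contains the root and no heavy resonator. We introduce the following springs.
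\begin{itemize}
\item[(a)] \emph{Chain springs} of coupling $2\omega$ between $Q(\omega,r,i)$ and $Q(\omega,r+1,i)$.
\item[(b)] \emph{Background springs} of coupling $\omega^{2-\tau/40}$ between any two layers $Y(\omega,r)$ and $Y(\omega',r')$, possibly equal, with $\omega\le\omega'\le\omega+2D$.
\item[(c)] Springs of coupling $\omega$ between $Q(\omega,1,(\omega',r'))$ and $Y(\omega',r')$.
\item[(d)] The spring $\|u-\bar u_B\|_B^2$.
\item[(e)] A \emph{cell spring} from each heavy resonator to its cell, and an \emph{anchor} from each light resonator to the strip of relative height $K^{-1/10}$ at the lower edge of the root.
\end{itemize}
The springs (a)--(d) put a total load of at most $\omega^{2-\tau/50}$ on a resonator with label $\omega$, and at most $\omega^{1/3}$ on a heavy one. We choose the conductance of its own spring (e) so that this spring raises the load to exactly $\omega^2$.

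A \emph{model operator} on $S_\nu$ is the operator $H$ whose form $\h$ is the sum of the Dirichlet integral, the internal springs, and the springs (a)--(e) of the octaves $m_0,\dots,\overline m$. Springs leading to octaves beyond $\overline m$ are omitted. The last of the numbers $m_1,m_2,\dots$ chosen at this moment will be $m_\nu$ or $m_{\nu+1}$. The next one will exceed $2\overline m$, so it does not affect anything already built.

We record some consequences of the definitions for octave $m$. A cell spring has
\begin{equation}\label{cellspring}
\text{load }w_\Box(1+O(K^{-3/2}))\text{ on }\Box,\qquad\text{coupling }\omega\sqrt{w_\Box}\,(1+O(K^{-3/2})).
\end{equation}
The chain springs at the heavy resonators of one cell have total conductance at most $K^{-2/3}|\Box|$. The springs (a)--(c) and the anchors have total conductance at most $K^{-1/2}$, and the anchors put a load of at most $K^{-1/4}$ on the root. Let $E_m[u]$ be the sum of the springs (e). Comparing $u$ on a resonator with its mean over the other end of the spring, we find
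\begin{equation}\label{energy}
K^2\|u\|^2_{\rm light}\le4E_m[u]+CK^{-1/4}\|u\|^2,\qquad
K^2\|u\|^2_{\rm heavy}\le4E_m[u]+CK^{1+\tau}\|u\|^2 ,
\end{equation}
where the norms are taken over the light and the heavy resonators of the octave.

\subsection{The controls}

Let $P_\omega$ be the orthogonal projection onto the functions
\[
\sum_{r=8}^R\sum_{i=1}^Na_{ri}\,e_{Q(\omega,r,i)}\quad\text{with}\quad\sum_ia_{ri}=0\text{ for each }r .
\]
Put $P=\sum_\omega P_\omega$ and $P^k=\sum_{|\omega-k|\le D}P_\omega$. Let $P_B$ project onto $\operatorname{span}\{e_Q:Q\subset B\}\ominus e_B$, and let $P_*$ project onto the span of $e_B$ and the $e_{Q^l}$. Since $P_\omega$ annihilates functions which are constant on the layers, the anchors give
\begin{equation}\label{energy2}
\sum_{K\le\omega<2K}\omega^2\|P_\omega u\|^2\le2E_m[u].
\end{equation}

To each extra sheet we shall assign a number $s_l>0$. Put
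\[
\varphi(\lambda)=\sqrt{1+\lambda},\qquad\eta_l=2^{-l}(K_0^2+s_l)^{-4},\qquad f_l=e_{Q^l}-(|Q^l|/|Q_0|)^{1/2}e_{Q_0}.
\]
We take $L_l$ so large that $\|f_l-e_{Q^l}\|\le\eta_l$. A \emph{control} is a real symmetric operator given in the form
\[
V=V_B+\sum_{|\omega-\omega'|\le2D}V_{\omega\omega'}+\sum_lv_l\,f_l\otimes f_l,\qquad V_B=P_BV_BP_B,\quad V_{\omega\omega'}=P_\omega V_{\omega\omega'}P_{\omega'} .
\]
It annihilates the constants, so it is a sum of signed springs between sheets. For a positive function $p$ we denote by $|V|_p$ the least $a$ such that
\[
\|V_B\|\le aA_0\,p(A_0),\qquad\|V_{\omega\omega'}\|\le a\,\omega\,p(\omega),\qquad|v_l|\le a\,\varphi(s_l)\,p(\varphi(s_l)).
\]
For two sheets, possibly equal, let $\uu(Q,Q')=\sup\{|(Ve_Q,e_{Q'})|:|V|_1\le1\}$. Then
\begin{equation}\label{units}
\sup_Q\sum_{Q'}\uu(Q,Q')\,(h_Q+h_{Q'})=o(1).
\end{equation}
Indeed, the $V_{\omega\omega'}$ contribute at most $CRD\,\omega^{3-13/2}$. The set $B$ has at most $RA_0^3$ sheets, those other than the root have sides $O(K_0^{-13/2})$, and $\|P_Be_{Q_0}\|\le K_0^{-4.9}$. The extra sheets contribute at most $C\sum_l\varphi(s_l)\eta_l$.

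\section{Localization in the resonators}\label{sec:loc}

For a non-negative operator $H$ with form $\h$ on one of our surfaces, and for $k\ge K_0$, put
\begin{align*}
\gamma_1(k)&=\frac{Dk}R\,\big\|(1-P-P_*)(H-k^2-ik/R)^{-1}\big\|,\\
\gamma_2(k)&=Dk\,\big\|(P-P^k)(H-k^2-ik)^{-1}\big\|.
\end{align*}
Let $\gamma_3$ be the best constant in
\begin{equation}\label{gamma3}
\sum_\omega\omega^2\|P_\omega u\|^2+A_0^2\|(1-P_B-P_*)u\|^2\le\gamma_3\big(\h[u]+K_0^2\|u\|^2\big).
\end{equation}
We also write $\|u\|_k^2=\|u\|^2+k^{-2}\h[u]$ for $k\ge1$.

\begin{theorem}\label{th:loc}
There is an absolute constant $C_1$ such that the following holds if $K_0$ is large in terms of $D$. Let $H$ be a model operator on $S_\nu$, let $K_0\le k\le2^{\overline m-3}$, and if $\nu\ge1$ let $k\ge4^{m_\nu}$. Then $\gamma_1(k),\gamma_2(k),\gamma_3\le C_1$.
\end{theorem}

\begin{proof}
The bound for $\gamma_3$ follows from \eqref{energy}, \eqref{energy2} and the internal springs. Let $K=2^m\le k<2K$ and $w=w_m$. The words old, intermediate and young refer to this $m$. Other octaves are denoted by $m'$, with $K'=2^{m'}$.

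\medskip\noindent\textbf{Step 1: Removal of the high cell springs.}
Let $Q$ be a heavy resonator of an octave with $K'>k^{1+2\tau}$, let $\Box$ be its cell and $c$ the conductance of its cell spring. Put $\zeta=c/(c-k^2|Q|)\in[1,2]$. Define $u^\flat=u-\zeta\bar u_\Box$ on every such $Q$, and $u^\flat=u$ elsewhere. This map is triangular with respect to the labels, so it is a bijection of $H^1$. Also $\|u-u^\flat\|=o(1)\|u\|$. Let $\h^\flat$ be $\h$ with these cell springs replaced by $c|Q|^{-1}\|u\|_Q^2$, and let $H^\flat$ be its operator. We use the identity
\[
c|a-b|^2-k^2|Q||a|^2=(c-k^2|Q|)\,|a-\zeta b|^2-k^2\zeta|Q||b|^2
\]
with $a=\bar u_Q$ and $b=\bar u_\Box$. It shows that the difference of $\h[u]-k^2\|u\|^2$ and $\h^\flat[u^\flat]-k^2\|u^\flat\|^2$ consists of the terms $-k^2\zeta|Q||\bar u_\Box|^2$, the terms $c|\Box|^{-1}\|u-\bar u_\Box\|^2_\Box$, and the changes of the chain springs at the $Q$. Summed over one octave, these are bounded respectively by
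\[
Ck^2K'^{-1+\tau}\|u\|^2,\qquad CK'^{-1+\tau}\|\nabla u\|^2,\qquad CK'^{-1/3}\|u\|\big(\|u\|+\h[u]^{1/2}\big).
\]
So the difference is $o(k)\|u\|_k^2$. In particular $\|u\|_k$ is comparable to the corresponding norm of $u^\flat$.

Let $u=(H-k^2-i\beta)^{-1}\phi$, where $\|\phi\|=\beta$ and $\beta\in\{k,k/R\}$. By polarization, the functional $v\mapsto\h^\flat[u^\flat,v]-k^2(u^\flat,v)$ is bounded by $C\beta\|v\|_k$. Applying $(H^\flat+k^2)^{-1}$ to it gives a function $v_0$ with $\|v_0\|\le C\beta k^{-2}$ and $(H^\flat-k^2)(u^\flat-v_0)=2k^2v_0$. It therefore suffices to consider $u\in\dom H^\flat$ with $\|u\|\le2$ and $f=(H^\flat-k^2)u$, and to prove
\begin{align}
\|(P-P^k)u\|&\le C/D&&\text{if }\|f\|\le Ck,\label{goal1}\\
\|(1-P-P_*)u\|^2&\le CR^{-1/2}&&\text{if }\|f\|\le Ck/R.\label{goal2}
\end{align}
In both cases $\h^\flat[u]\le Ck^2$.

Let $X$ be the union of the sheets with labels at most $k^{1/8}$. It contains all handles and all cells whose springs are still present. These springs contribute $O(k^{1.6})$ to $\|H^\flat u\|_X$. By the Cauchy--Schwarz inequality, the anchors contribute at most $\sum_{m'}K'^{-1/8}\h^\flat[u]^{1/2}=o(k)$ on the root.

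\medskip\noindent\textbf{Step 2: Distant frequencies.}
Test the equation with $e_Q$, where $Q$ is a resonator of octave $m'$ without handles. This expresses $(\omega^2-k^2)(u,e_Q)$ through $f$, the couplings, and the cell springs whose cells lie in $Q$. Hence these numbers have $\ell^2$-norm at most $C(K'^{2-\tau/50}+k^{1.6})$ over the octave. On the sheets with handles we first multiply $e_Q$ by a cut-off function which vanishes near the slits and has gradient $O(k^\tau)$. By Hypothesis~\ref{hyp}(ii) this changes $e_Q$ by $o(1)$, and the equation shows that the coefficients of $u$ with respect to these functions have $\ell^2$-norm $O(k^{-0.4})$. Summing over the octaves we get
\begin{equation}\label{far}
\sum_{\omega\notin[k/2,2k]}\ \sum_{r,i}|(u,e_{Q(\omega,r,i)})|^2=o(1).
\end{equation}
For $\omega\in[k/2,2k]$ apply $P_\omega$ to the equation. It annihilates the coupling terms of (b), (c) and (e), so $\sum(\omega^2-k^2)^2\|P_\omega u\|^2\le Ck^2$, the sum being over these $\omega$. This proves \eqref{goal1}. From now on $\|f\|\le Ck/R$.

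\medskip\noindent\textbf{Step 3: Nearby frequencies.}
Let $\omega\in[k/2,2k]$ lie in octave $m'$. Let $a_{\omega,r}$ be the vector $((u,e_{Q(\omega,r,i)}))_i$, from which we subtract its mean if $r\ge7$. Let $\omega\xi_\omega\in\mathbb C^{I_{m'}}$ be the input which the resonators with $r=1$ receive through the cell springs and the springs (c). The entries of $\xi_\omega$ are
\[
(1+o(1))\sqrt{w_\Box}\,(u,e_\Box)\qquad\text{and}\qquad(u,e_{Y(\omega',r')}).
\]
Since $\#I_{m'}/N=o(1)$, the inclusion $\mathbb C^{I_{m'}}\to\mathbb C^N$ is within $o(1)$ of an isometry into the vectors of mean zero. Use this isometry in the coupling of $r=6$ and $r=7$, and divide the equations by $\omega$. They then split into two systems of the form \eqref{chain} with $x=(k^2-\omega^2)/\omega$. One has length $R$ and input $\xi_\omega$. The other begins at $r=7$ and has input zero. The errors $\phi_\omega$ come from $f$, the anchors, the spring (d) and the change of the inclusion, and $\sum_\omega\|\phi_\omega\|^2\le C/R^2$.

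Lemma~\ref{lem:chain} with $\omega=\lfloor k\rfloor$ gives $\|\xi_\omega\|^2\le C/R$. Together with \eqref{far} this yields
\begin{equation}\label{samples}
\sum_\Box w_\Box|(u,e_\Box)|^2+\sum_Y|(u,e_Y)|^2\le C/R,
\end{equation}
where $\Box$ runs over the cells of octave $m$ and $Y$ over all layers.

Next test the equation with $1_Xwu$. On a sheet with label greater than $k^\tau$ the weight $w$ is constant, so the internal spring gives a non-negative term. The other internal springs have norm at most $k^{20\tau}$. Thus
\[
\int_Xw|\nabla u|^2\le k^2\int_Xw|u|^2+O(k^{1.7}).
\]
On the other hand, \eqref{poincare}, \eqref{weights} and \eqref{samples} give
\[
\int_Xw|u|^2\le C/R+C\ell_m^2\int_Xw|\nabla u|^2+CK^{-3\tau}.
\]
As $k\ell_m=o(1)$, we conclude that
\begin{equation}\label{damped}
\int_Xw\big(|u|^2+k^{-2}|\nabla u|^2\big)\le C/R .
\end{equation}
By \eqref{weights}, \eqref{samples} and \eqref{damped} we now have $\|\xi_\omega\|^2\le C/R$ for all $\omega\in[k/2,2k]$. Lemma~\ref{lem:chain} then gives
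\begin{equation}\label{firstseven}
\sum_{k/2\le\omega\le2k}\ \sum_{r\le7}\|a_{\omega,r}\|^2\le CR^{-1}\log^2R .
\end{equation}

On the young sheets the internal springs give $\sum\|u-\bar u_Q\|_Q^2\le Ck^2K^{-20/9}=o(1)$. Also $\|e_{Q_0}-e_B\|=o(1)$. So \eqref{far}, \eqref{samples} and \eqref{firstseven} bound the contribution of the young sheets to \eqref{goal2}. By \eqref{damped} the mass of $u$ on $\{\psi_m\ge\frac12\}$ is $o(1)$, and this set contains the intermediate sheets. Let $\chi$ be a smooth function of $\psi_m$ on the old sheets, with values in $[0,1]$, equal to $1$ where $\psi_m\le\frac12$ and to $0$ where $\psi_m\ge\frac34$. Put $\chi=0$ on the other sheets. It remains to prove
\begin{equation}\label{goal3}
\|\chi u\|^2\le CR^{-1/2}.
\end{equation}

\medskip\noindent\textbf{Step 4: The equation on the old sheets.}
We claim that on the old sheets
\begin{equation}\label{effective}
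-y^2\Delta u-(k^2-q)u=F,\qquad\int|F|\,(|\nabla u|+k|u|)\le CR^{-1/2}k^2,
\end{equation}
where $\Delta=\partial_x^2+\partial_y^2$ and $q$ is real and Lipschitz with $|q|+|\nabla q|\le k^{1.1}$.

All springs contribute $o(k)$ in $L^2$ on the old sheets, except the cell springs with $k^{1/2}<K'\le k^{1+2\tau}$. Consider one of these $O(\log k)$ octaves. Let $a$ be the coefficient of $u$ at $Q(\omega,1,\Box)$, and let $g$ be the coupling \eqref{cellspring}. Then
\[
(\omega^2-k^2)a=g\,(u,e_\Box)+k\,\theta_{\omega,\Box},\qquad\sum_{\omega,\Box}|\theta_{\omega,\Box}|^2\le C\max\{1,K'/k\}^2 .
\]
We use this to eliminate $a$ from the term $-ga\,e_\Box$ whenever $|\omega-k|\ge1$. The sum of $|\omega^2/(\omega^2-k^2)|$ over these $\omega$ is $O(K'\log k)$. Hence the contribution of the octave takes the form
\[
\alpha_{m'}w_{m'}u+F_1+F_2+F_3,\qquad\alpha_{m'}\in\R,\quad|\alpha_{m'}|\le CK'\log k,
\]
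with the following three errors.

The term $F_1$ comes from the $O$-terms in \eqref{cellspring} and from replacing $\sum w_\Box1_\Box$ by $w_{m'}$. These two functions differ by $O(K'^{-3\tau})$, so $\|F_1\|\le k^{1-\tau/2}$.

The term $F_2$ is supported on the cells, and $|F_2|\le CK'(\log k)\,w_\Box|u-\bar u_\Box|$ on $\Box$. If $K'\le k^{1-2\tau}$, then $\|F_2\|\le k^{1-\tau/2}$. Otherwise $w_{m'}\le Ck^{\tau/20}w$, and \eqref{poincare} and \eqref{damped} give
\[
\int|F_2|\,(|\nabla u|+k|u|)\le CK'\ell_{m'}\,k^{2+\tau/20}\log k\le k^{2-\tau/30}.
\]

The term $F_3$ contains the $\theta_{\omega,\Box}$ and the terms with $|\omega-k|<1$. We apply the Cauchy--Schwarz inequality in $\omega$. If $|m'-m|\ge2$, then $\sum_\omega(\omega-k)^{-2}\le C/k$, and $\|F_3\|\le k^{0.6}$. If $|m'-m|\le1$, we obtain $\int|F_3|^2/w\le Ck^2$, and \eqref{damped} gives the bound required in \eqref{effective}.

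This proves \eqref{effective} with $q=\sum\alpha_{m'}w_{m'}$. In this sum we keep only the octaves with $K'>k^{1-2\tau}$, because the others are $O(k^{1-\tau/2})$ and can be put into $F$. Since $k\ge4^{m_\nu}$ when $\nu\ge1$, the weights kept are Lipschitz on $S_\nu$.

\medskip\noindent\textbf{Step 5: A multiplier.}
The function $v=\chi u\in H^2$ has compact support. With $\mathcal V=(k^2-q)y^{-2}$ it satisfies
\[
(-\Delta-\mathcal V)v=y^{-2}\chi F-2\nabla\chi\cdot\nabla u-u\Delta\chi .
\]
We use the vector field which equals $-\partial_y$ in each sheet. Consider a mouth which meets the support of $v$; its slits satisfy Hypothesis~\ref{hyp}(ii). In the coordinates of the lower sheet, continued upwards through the mouth, the field jumps from $-\partial_y$ to $-a^{-1}\partial_y$, where $a\ge1$. We smooth this jump monotonically in the rectangle of depth $K^{-\tau}/10$ below the mouth. The vertical sides of this rectangle are close to the tips, where $v=0$. On the support of $v$ we thus obtain a smooth field $b\,\partial_y$ with
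\[
-1\le b\le-\tfrac23,\qquad0\le b'\le CK^\tau,\qquad|b'''|\le CK^{3\tau}.
\]
Integration by parts with respect to $dx\,dy$ gives the identity
\[
\operatorname{Re}\int(-\Delta-\mathcal V)v\;\overline{\big(bv_y+\tfrac12b'v\big)}
=\int b'|v_y|^2-\frac14\int b'''|v|^2+\frac12\int b\,\mathcal V_y|v|^2 ,
\]
whose terms are invariant under the gluing maps. Since $\mathcal V_y=-2k^2y^{-3}+O(k^{1.1})$, the right-hand side is at least $k^2\|v\|^2/C$. We have $|\nabla\chi|\le Cw$ and $|\Delta\chi|\le CK^\tau w$. Hence by \eqref{damped} and \eqref{effective} the left-hand side is at most $CR^{-1/2}k^2$. This proves \eqref{goal3}.
\end{proof}

\section{Partly coupled operators and their spectra}\label{sec:partly}

A \emph{partly coupled operator of level} $\nu$ is obtained from a model operator on $S_{\nu-1}$ or $S_\nu$ with $2^{\overline m}\ge8A_\nu$ by the following changes.
\begin{itemize}
\item Each extra sheet $Q^l$ is joined to the root by a spring with load $s_l$ on $Q^l$.
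\item A control $V$ with $|V|_1\le1$ is added.
\item For $A_0\le\omega<A_\nu$, the identity matrices by which the chain springs couple successive layers are replaced by orthogonal matrices fixing $(1,\dots,1)$.
\item Parts of the springs between sheets with labels less than $A_\nu$ are removed or moved to segments.
\end{itemize}
We require that the resulting springs between sheets with labels less than $A_\nu$, and those at the extra sheets, are non-negative. Such an operator has compact resolvent. We denote its eigenvalues by $\lambda_0\le\lambda_1\le\dots$.

\subsection{Restoring positivity}

\begin{lemma}\label{lem:rotate}
Let $H$ be partly coupled of level $\nu$, and let $A>A_\nu$. There is a unitary operator $U$ which is the identity outside the resonators with labels at least $A_\nu$, commutes with all $P_\omega$, and preserves $\|\nabla u\|$ and all $E_m[u]$, such that the following holds. The operator $U^*HU$ arises from $H$ by replacing $V$ with a control of the same norms and by inserting orthogonal matrices as above for $A_\nu\le\omega<A$. In $U^*HU$, any two different sheets which are joined by a background spring, and whose larger label lies in $[A_\nu,A)$, have total coupling at least $1$.
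\end{lemma}

\begin{proof}
Let $O$ be an orthogonal $N\times N$ matrix fixing $(1,\dots,1)$. A family of $N$ identical sheets $Q$ without handles carries the unitary operator $O\otimes1$ on $\mathbb C^N\otimes L^2(Q)$. We apply it to a layer $Y(\omega,r)$ with $r\ge8$ and $\omega\ge A_\nu$. The sheets of this layer have identical cells, so the chains attached to these cells fall into families of $N$ identical resonators. We apply $O\otimes1$ to all these families as well, then to the families attached to their cells, and so on. All of them have labels greater than $\omega$.

The loads are constant on each family, and $O$ fixes the constant vector. Hence the resulting unitary operator preserves the Dirichlet integral, the internal springs and the sums of the springs (b)--(e). It also preserves the chain springs, except those at $Y(\omega,r)$ itself. It conjugates the blocks of $V$.

We treat the layers in increasing order of $(\omega,r)$ and choose $O$ at random according to the Haar measure. Let $\mathbf e_i$ be the standard basis. Up to a fixed vector of length $O(N^{-1/2})$, the vector $O\mathbf e_i$ is uniformly distributed on a sphere of radius at most $1$ and dimension at least $N-3$. This remains true after conditioning on $O\mathbf e_j$ with $j\ne i$. By concentration on the sphere, its scalar product with a given unit vector exceeds $C(N^{-1}\log N)^{1/2}$ with probability at most $N^{-5}$.

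The chain springs and $V$ couple two layers by a matrix of norm at most $C\omega$. There are at most $CRDN^2$ couplings between different sheets, one of which lies in $Y(\omega,r)$. So for some $O$ the chain springs and $V$ contribute at most
\[
C\omega(N^{-1}\log N)^{1/2}\le C\omega^{\tau/20}(\log\omega)^{1/2}
\]
in absolute value to each of them. The background contributes at least $\omega^{3\tau/40}/C$, which is much larger. The couplings between two layers which have both been treated do not change afterwards, and the layers with $r=7$ need no treatment.
\end{proof}

If $A$ exceeds all labels, then all springs of $U^*HU$ are non-negative. Consequently every partly coupled operator of level $\nu$ satisfies
\begin{equation}\label{positive}
\h[u]\ge\|\nabla u\|^2+\sum_{2^m\ge A_\nu}E_m[u].
\end{equation}

\subsection{Adding an octave}

\begin{lemma}\label{lem:add}
Let $H'$ be obtained from a partly coupled operator $H$ by adding the next octave $m$, and put $\eta=2^{-\tau m/100}$. Then
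\[
\|(H'+1)^{-1}-(H+1)^{-1}\oplus0\|\le C\sqrt\eta,\qquad\gamma_3(H')\le(1+C\eta)\max\{\gamma_3(H),C_1\}.
\]
\end{lemma}

\begin{proof}
Besides the new springs, the only change is that the anchors of octave $m-1$ lose a fraction $O(K^{-\tau/50})$ of their conductance. Let $u$ be the restriction of $u'$ to the previous sheets. By \eqref{energy} and \eqref{positive},
\[
\h[u]+E_m[u']\le(1+\eta)\h'[u'],\qquad\|u'\|^2-\|u\|^2\le\eta\big(\h'[u']+\|u'\|^2\big).
\]
Together with \eqref{energy} and \eqref{energy2} for the new octave, this gives the bound for $\gamma_3$.

Conversely, extend a given $u$ by $\bar u_\Box$ on the new heavy resonators and by $0$ on the new light ones. The new cell springs contribute $O(K^{-1+\tau})\|\nabla u\|^2$ by \eqref{poincare}. The new chain springs and anchors contribute $O(K^{-1/4})\|u\|^2$. The new springs (b) and (c) contribute $O(K^{-\tau/50})(\h[u]+\|u\|^2)$, by \eqref{energy} for octave $m-1$. So the extension increases $\h[u]+\|u\|^2$ by a factor of at most $1+\eta$. The resolvent estimate now follows from
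\[
((H+1)^{-1}f,f)=\sup_u\big\{2\operatorname{Re}(f,u)-\h[u]-\|u\|^2\big\}.\qedhere
\]
\end{proof}

\subsection{Moving the eigenvalues}

\begin{theorem}\label{th:correct}
There is an absolute constant $C_2\ge1$ such that the following holds if $D$ is large. Let $H$ be partly coupled and $\kappa\le2^{\overline m-3}$. Let $p:[1,\infty)\to(0,\frac1{10}]$ be non-decreasing, with $p(k)/\sqrt k$ non-increasing. Let $\mathcal W$ be the set of controls $W$ with $|W|_p\le C_2$ whose blocks $W_{\omega\omega'}$ vanish for $\omega>\kappa+D$. Assume that for all $W\in\mathcal W$ the operator $H+W$ has the following properties.
\begin{itemize}
\item[(i)] $\gamma_1(k),\gamma_2(k),\gamma_3\le2C_1$ for $K_0\le k\le\kappa$.
\item[(ii)] The eigenvalue $0$ is simple. For each extra sheet there is a simple eigenvalue in $[s_l/2,2s_l]$ with a normalized eigenfunction $u_l$ such that $\|u_l-e_{Q^l}\|\le\eta_l$. All other eigenvalues are at least $K_0^2/20$.
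\end{itemize}
Let $0<\sigma_1\le\dots\le\sigma_n\le(\kappa-2)^2$ and $|\varphi(\lambda_j(H))-\varphi(\sigma_j)|\le p(\varphi(\sigma_j))$ for $1\le j\le n$. Then there is $W\in\mathcal W$ with $\lambda_j(H+W)=\sigma_j$ for $1\le j\le n$.
\end{theorem}

\begin{proof}
We use a penalized minimization in the spirit of \cite{Ek}. Put
\[
d(W)=\max_{1\le j\le n}\frac{|\varphi(\lambda_j(H+W))-\varphi(\sigma_j)|}{p(\varphi(\sigma_j))},
\]
and let $W$ minimize $d(W)+2|W|_p/C_2$ on the compact set $\mathcal W$. Comparison with $W=0$ gives $d=d(W)\le1$ and $|W|_p\le C_2/2$. Suppose that $d>0$.

Choose a real orthonormal basis of eigenfunctions of $H+W$, with eigenvalues $\lambda_j$. Let $T$ be diagonal in this basis, with entries
\[
T_j=2\varphi(\lambda_j)\big(\varphi(\sigma_j)-\varphi(\lambda_j)\big),\qquad1\le j\le n .
\]
Put $T_j=T_n$ if $j>n$ and $\lambda_j=\lambda_n$, and $T_j=0$ for the remaining $j$. The entries are non-decreasing within each eigenspace. We shall find a control $\dot W$, with blocks vanishing for $\omega>\kappa+D$, such that $|\dot W|_p\le Cd$ and
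\begin{equation}\label{approx}
|((\dot W-T)u,u)|\le CD^{-1/4}d\,\varphi(\lambda_j)\,p(\varphi(\lambda_j))
\end{equation}
for every normalized eigenfunction $u$ with eigenvalue $\lambda_j$, $1\le j\le n$.

This suffices. The right derivatives at $s=0$ of the ordered eigenvalues of $H+W+s\dot W$ are the ordered eigenvalues of the compressions of $\dot W$ to the eigenspaces \cite[Chapters II and VII]{Ka}. Hence for large $D$ we get $d(W+s\dot W)\le(1-s/2)d$ for small $s>0$. If $C_2$ is large enough, this contradicts the minimality of $W$.

Let $\mathcal H$ be the orthogonal complement of the constants and the $u_l$. By (ii) and \eqref{size}, $P_*$ has norm $o(1)$ on $\mathcal H$. Let $\Pi_-$ and $\Pi_i$ be the spectral projections of $\sqrt{H+W}$ in $\mathcal H$ for the intervals $[0,DK_0)$ and $[i,i+1)$. Here $i$ runs over the integers in $[DK_0,\kappa]$. By (i),
\begin{equation}\label{windows}
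\|(1-P_B)\Pi_-\|\le C/D,\qquad\|(P-P^i)\Pi_i\|\le C/D .
\end{equation}
Define
\[
J=\Pi_-P_B+\sum_i\Pi_iP^i,\qquad\dot W=J^*TJ+\sum_l(Tu_l,u_l)\,f_l\otimes f_l .
\]
Then $J^*TJ=P_BT\Pi_-P_B+\sum_iP^iT\Pi_iP^i$. The operators $T\Pi_i$ act in orthogonal subspaces, so $|\dot W|_p\le Cd$.

Let first $u\in\mathcal H$, $k=\sqrt{\lambda_j}$ and $\vartheta(x)=\max\{1,x/k\}^{3/2}$. An entry of $T$ at frequency $x$ is at most $Cd\,kp(k)\vartheta(x)$ in absolute value, and $|(u,f_l)|\le2\eta_l$. So \eqref{approx} follows from
\begin{equation}\label{Jest}
\vartheta(DK_0)\|\Pi_-(P_Bu-u)\|^2+\sum_i\vartheta(i)\|\Pi_i(P^iu-u)\|^2\le CD^{-1/2}.
\end{equation}
The first term is at most $CD^{3/2}D^{-2}$ by \eqref{windows}. If $|i-k|\le3D$, then $k\ge K_0$, and $\|(1-P)u\|\le C/D$ by (i). By \eqref{windows} these $i$ contribute at most $C/D$ in total.

For the other $i$ we have $\Pi_iu=0$ and $P^iu=P^iu'$, where $u'$ is the sum of the $P_\omega u$ with $\omega\ge DK_0-D$ and $|\omega-k|>D$. We have $\|u'\|\le C/D$, by the bound for $\gamma_2(k)$ if $k\ge K_0$ and by \eqref{gamma3} otherwise. Group the $i$ into blocks of $D$ consecutive integers. For a given block let $u''$ be the part of $u'$ with $\omega$ within distance $D$ of it. Then \eqref{windows} gives $\|\Pi_iP^iu'\|\le\|\Pi_iu''\|+C\|u''\|/D$, and the sum of the squares over the block is at most $C\|u''\|^2$. By H\"older's inequality and \eqref{gamma3}, these $i$ therefore contribute at most
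\[
C\sum_\omega\vartheta(\omega)\|P_\omega u'\|^2\le C\|u'\|^2+C\|u'\|^{1/2}\Big(\sum_\omega\frac{\omega^2}{k^2}\|P_\omega u\|^2\Big)^{3/4}\le CD^{-1/2}.
\]
This proves \eqref{Jest}.

Finally let $u=u_l$. Then $\|Pu\|,\|P_Bu\|\le\eta_l$. The same use of H\"older's inequality gives
\[
|(TJu,Ju)|\le CD\,d\,p(1)\big(A_0^{3/2}\eta_l^2+\eta_l^{1/2}(K_0^2+s_l)^{3/4}\big)=o(1)\,d\,p(1).
\]
Since $|(u_l,f_l)-1|\le2\eta_l$ and $|(u_l,f_{l'})|\le2\eta_{l'}$ for $l'\ne l$, we again obtain \eqref{approx}.
\end{proof}

\section{The inductive construction}\label{sec:ind}

We fix $D$, and then $K_0$, so large that all the above statements hold and the quantity in \eqref{units} is small compared with $1/C_2$. Let $\Sigma$ and $\Lambda$ be as in Theorem~\ref{th:main}. Passing to a subset, we may assume that $\Lambda$ has no finite accumulation point and does not contain $0$. By \eqref{gap} the set $\sqrt\Lambda$ has bounded gaps. Multiplying a metric by a constant rescales its spectrum. So we may assume that
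\begin{equation}\label{dense}
[k,k+\delta]\cap\sqrt\Lambda\ne\emptyset\qquad\text{for all }k\ge0,
\end{equation}
with $\delta$ as small as we wish in terms of $D$ and $K_0$. Put $\rho_\nu=4^{-\nu}\delta$ and $\eps_\nu=\rho_\nu/(2C_2)$. Fix a sequence which is dense in $\Sigma\setminus\{0\}$.

We construct partly coupled operators $H_\nu$ of level $\nu$ on $S_\nu$, without springs on segments, together with numbers $\kappa_\nu$ and growing finite lists of \emph{targets} $\sigma_1\le\dots\le\sigma_n$ in $\Sigma\setminus\{0\}$. They will have the following properties.

\begin{hypothesis}\label{hyp2}\leavevmode
\begin{itemize}
\item[(i)] If $\nu\ge1$, the only springs between sheets $Q,Q'$ with labels less than $A_\nu$ have the whole sheets as ends, and their couplings lie in $[\rho_\nu\uu(Q,Q'),3\rho_\nu\uu(Q,Q')]$.
\item[(ii)] $|\varphi(\lambda_j)-\varphi(\sigma_j)|\le\eps_{\nu+1}/4$ for $1\le j\le n$, and $\lambda_j\ge\kappa_\nu^2/2$ for $j>n$.
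\end{itemize}
\end{hypothesis}

The springs in (i) are kept so that later corrections of either sign can be absorbed. We call a modification \emph{$\nu$-negligible} if it changes $(H+1)^{-1}$ and the numbers $\min\{\varphi(\lambda_j),\kappa_\nu\}$ by at most $\eps_{\nu+1}/8$, and if it increases $\max\{\gamma_3,C_1\}$ and $\gamma_1(k),\gamma_2(k)$ for $k\le\kappa_\nu$ by at most the same amount.

\subsection{The induction step}

Stage $0$ starts from a model operator without handles and extra sheets, and consists of Steps 2 and 3 below. Stage $\nu\ge1$ starts from $H_{\nu-1}$ and consists of all four steps.

\medskip\noindent\textbf{Step 1: Moving springs to segments.}
Apply Lemma~\ref{lem:rotate} with $A=A_\nu$. Between sheets $Q,Q'$ with labels less than $A_\nu$ leave the coupling $2\rho_\nu\uu(Q,Q')$ in place, and move everything else to segments. The parts to be moved are non-negative. For pairs treated before, this follows from Hypothesis~\ref{hyp2}(i). For new pairs it follows from Lemma~\ref{lem:rotate}, or from the internal springs, or from the spring (d), provided $\delta$ is small. For the extra sheets see Step 4.

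For the pairs treated before we use Lemma~\ref{lem:move}(b) with $\eps\le1/\nu$. The couplings moved are at most $12\rho_\nu\uu$. By \eqref{units} and the Schur test, the form changes by at most $\frac18\eps_\nu\|u\|\|\nabla u\|$. We also use (b) for the spring between an extra sheet and the root. For all other springs we use (a). In total the form changes by at most
\begin{equation}\label{step1}
\tfrac12\eps_\nu\|u\|\|\nabla u\|.
\end{equation}
By \eqref{positive} and the min-max principle, each $\varphi(\lambda_j)$ changes by at most $\eps_\nu/2$. Let $\Gamma_\nu$ be the union of the segments, which we choose pairwise disjoint.

For each sheet $Q$ fix a dense sequence in $L^2(Q)$. For $1\le\mu<\nu$ let $\varrho_\mu$ be the number given by Lemma~\ref{lem:fill} for the part of $S_\mu$ with labels less than $A_\mu$, for $\eps=1/\mu$, and for the first $\mu$ terms of these sequences. We choose $\Gamma_\nu$ so that in each sheet $Q$ its projections have measure less than
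\begin{equation}\label{proj}
2^{-\nu-1}\min\{h_Q,\varrho_1,\dots,\varrho_{\nu-1}\}.
\end{equation}
Then we choose $m_\nu$ greater than twice the last octave built, and so large that Hypothesis~\ref{hyp}(i),(ii) holds. We also require that the closed neighbourhood $G_\nu$ of $\Gamma_\nu$ of radius $8\cdot2^{-\tau m_\nu}$ still satisfies the bound \eqref{proj}. It does not meet the earlier slits.

\medskip\noindent\textbf{Step 2: Adding octaves.}
Put $p_0=4\delta$ and
\[
p_{\nu+1}(k)=\max\big\{\eps_{\nu+1},\ 4\delta\min\{1,\sqrt{k/\kappa_\nu}\}\big\}.
\]
Choose $\kappa_\nu$ larger than $4^{m_\nu}$, $A_{\nu+1}^{21}/\delta$ and (if $\nu\ge1$) $4\kappa_{\nu-1}$, and so large that $p_{\nu+1}=\eps_{\nu+1}$ on $[1,A_{\nu+1}]$. Add octaves until $2^{\overline m}\ge8\kappa_\nu$ and until, by Lemma~\ref{lem:add}, the addition of any number of further octaves is $\nu$-negligible. By the choice made at the previous stage, the present step is $(\nu-1)$-negligible.

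\medskip\noindent\textbf{Step 3: Correction.}
To each eigenvalue $0<\lambda_j\le(\kappa_\nu-3)^2$ without a target we assign the least point of $\Lambda$ which is not smaller than $\lambda_j$ or the previous targets. The previous targets are met up to $\eps_\nu$ in the variable $\varphi$. The new ones are met up to $2\delta$ by \eqref{dense}, and for $\nu\ge1$ they are at least $\kappa_{\nu-1}^2/4$. Thus $|\varphi(\lambda_j)-\varphi(\sigma_j)|\le p_\nu(\varphi(\sigma_j))$ for all targets.

We apply Theorem~\ref{th:correct} with $p=p_\nu$ and $\kappa=\kappa_\nu$; its assumptions are verified in Lemma~\ref{lem:verify}. After adding $W$, all targets are met exactly. By \eqref{Wbound} below, the other nonzero eigenvalues are at least $(\kappa_\nu-4)^2$. For $\nu\ge1$ the couplings left in Step 1 change by at most $C_2\eps_\nu\uu=\rho_\nu\uu/2$.

\medskip\noindent\textbf{Step 4: Handles and an extra sheet.}
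Replace the springs on $\Gamma_\nu$ by handles. By Lemma~\ref{lem:handles} this can be done in a $\nu$-negligible way and with Hypothesis~\ref{hyp}(iii). Here we use that $\gamma_3$ depends continuously on the resolvent, since the left-hand side of \eqref{gamma3} is a bounded form.

Let $s$ be the first term of our dense sequence which is not yet a target, and let $l-1$ be the number of extra sheets present. We add an extra sheet with $s_l=s$ if $\nu$ is so large that two conditions hold. First, $\varphi(s)\le A_\nu$. Second, $C_*2^{-\nu}$ is small compared with $s/\varphi(s)$ and with the distance from each of $s_1,\dots,s_l$ to $0$ and to the other targets. Precisely, a change of $(H+1)^{-1}$ by $C_*2^{-\nu}$ must keep the corresponding eigenvalues simple and in $[s_{l'}/2,2s_{l'}]$, and must move their eigenfunctions by less than $2^{-l-2}\min_{l'\le l}\eta_{l'}$. Since the targets added in Step 3 tend to infinity, both conditions are met after finitely many stages.

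As $L_l\to\infty$, the resolvent of the new operator approaches $(H+1)^{-1}\oplus(s+1)^{-1}e_{Q^l}\otimes e_{Q^l}$. We take $L_l>4^{\overline m}$ so large that the modification is $\nu$-negligible relative to this limit, and that Hypothesis~\ref{hyp2}(i) survives the small change of $\uu(Q_0,Q_0)$. We add $s$ to the targets. Later corrections change the load $s$ of the new spring by at most $C\rho_\nu\varphi(s)$, which is much less than $s$. The spring is moved to segments at the stage $\mu$ with $A_{\mu-1}\le L_l<A_\mu$. The error in Lemma~\ref{lem:move}(b) is then at most $C_*sL_l^{-13/2}\|u\|\|\nabla u\|$, whereas $\eps_\mu\ge\delta L_l^{-2}/C$. So \eqref{step1} is respected if $L_l$ is large.

This defines $H_\nu$, and Hypothesis~\ref{hyp2} holds.

\subsection{Verification of the assumptions}

\begin{lemma}\label{lem:verify}
If $\delta$ is small, the assumptions of Theorem~\ref{th:correct} hold at every stage, and the accumulated control satisfies $|V|_1\le C\delta$. Apart from the rotation and the new eigenvalue $s_l$, stage $\nu\ge1$ changes $(H+1)^{-1}$ by at most $C_*2^{-\nu}\delta$.
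\end{lemma}

\begin{proof}
Since $\kappa_{\nu+1}\ge4\kappa_\nu$, we have
\begin{equation}\label{sump}
\sum_{\nu:\ k\le\kappa_\nu+D}p_\nu(k)\le C\delta\qquad\text{for all }k\ge1 .
\end{equation}
This gives $|V|_1\le C\delta$.

By the resolvent identity for forms, a perturbation bounded by $\theta k\|u\|_k^2$ with small $\theta$ changes $\gamma_1(k)$ and $\gamma_2(k)$ by at most $C_*\theta$. For $k=1$ it changes $\gamma_3$ and $(H+1)^{-1}$ by at most $C_*\theta$. The perturbation \eqref{step1} has this form with $\theta=\eps_\nu$, for every $k$. Moreover $\omega p_\nu(\omega)\le kp_\nu(k)(1+\omega^2/k^2)$. Hence, as long as $\gamma_3\le2C_1$, every $W\in\mathcal W$ at stage $\nu$ satisfies
\begin{equation}\label{Wbound}
|(Wu,u)|\le C_*\big(p_\nu(k)+A_\nu\eps_\nu\big)\,k\,\|u\|_k^2,\qquad k\ge1 .
\end{equation}
Rotations do not change $\gamma_1,\gamma_2,\gamma_3$, and the remaining modifications are negligible. Taking $k=1$ we obtain the last statement of the lemma. We also see that $\gamma_3\le C_1+C_*\delta$ throughout.

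Given $k\ge K_0$, let $\nu$ be the first stage with $k\le\kappa_\nu$. If $\nu=0$, then Theorem~\ref{th:loc} applies directly after Step 2. If $\nu\ge1$, we compare the operator after Step 2 with the model operator on $S_{\nu-1}$, to which Theorem~\ref{th:loc} applies because $k>\kappa_{\nu-1}\ge4^{m_{\nu-1}}$. The difference has three parts. One is the perturbation \eqref{step1}. Another is the control without its terms $v_l$, and it is bounded by $C_*\delta k\|u\|_k^2$. The third comprises the removed springs, the changed chain couplings and the springs of the extra sheets, and it has norm at most $CA_\nu^{20}\le\delta k$. So at this moment $\gamma_1(k),\gamma_2(k)\le C_1+C_*\delta$. By \eqref{sump} and \eqref{Wbound}, all later changes add at most $C_*\delta$. This proves assumption (i).

At stage $0$, the internal spring of the root and \eqref{energy} give $\|u\|^2\le5K_0^{-2}\h[u]$ whenever $\bar u_{Q_0}=0$. Hence $\lambda_1\ge K_0^2/5$. Apart from the rotations and the new eigenvalues $s_l$, the resolvent changes afterwards by at most $C_*\delta$ in total. Together with the conditions in Step 4, this proves assumption (ii).
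\end{proof}

\section{The limit surface and its spectrum}\label{sec:limit}

\subsection{The surface $M$}

From now on $S_\nu$ contains all the sheets ever built, with the handles of generations at most $\nu$. Let $F_\nu$ be the closure in $S_\nu$ of the union of the slits of later generations.

\begin{lemma}\label{lem:closure}
One has $F_\nu\subset\bigcup_{\mu>\nu}G_\mu$.
\end{lemma}

\begin{proof}
A point $z\in\Gamma_\mu$, $\mu>\nu$, lies in an end of a spring which was moved at stage $\mu$. Suppose that this end is a cell of octave $m$. Then for some $m'$ with $|m'-m|<m/50$ a path of length at most $4\cdot2^{-\tau m'}$ joins $z$ to $Z_{m'}$, in the surface on which $\psi_{m'}$ was defined. If this path meets some $\Gamma_{\mu'}$ with $\mu'>\nu$ and $m_{\mu'}\le m'$, we call the first such point the predecessor of $z$. In this case $\mu'<\mu$, because $2^m<A_\mu$. The path up to this point lies in $S_\nu$. Passing to predecessors repeatedly, we reach a point $z'\in\Gamma_{\mu'}$, $\mu'>\nu$, which has none. Adding the lengths of the paths, we see that $z$ is within distance $8\cdot2^{-\tau m_{\mu'}}$ of $z'$. In particular $z\in G_{\mu'}$.

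Let points $z_n$ of this kind converge to $z\in S_\nu$. If the generations of the $z_n'$ are bounded along a subsequence, then $z$ belongs to one of the closed sets $G_\mu$, $\mu>\nu$. Otherwise $z_n'\to z$. A neighbourhood of $z$ meets at most two sheets. On these, Lemma~\ref{lem:move}(a) is applied only finitely often to a whole sheet, or to a cell or an anchor strip of a given octave. So for large $n$ there are three possibilities: $z_n'$ comes from Lemma~\ref{lem:move}(b), or it lies in an anchor strip of a high octave, or it lies in a cell of a high octave. In the last case the sheet is old and $m'\ge m_{\nu+1}$. As there is no predecessor, the path ends on the boundary of $S_\nu$. In all three cases the distance from $z_n'$ to the boundary of $S_\nu$ tends to zero. This is impossible.
\end{proof}

The surfaces $S_\nu\setminus F_\nu$ form an increasing sequence, each open in the next, and we put
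\[
M=\bigcup_\nu\,(S_\nu\setminus F_\nu).
\]
This is a smooth surface of curvature $-1$, and it has finite area by \eqref{size}. By Lemma~\ref{lem:closure} it contains all mouths.

For every $\nu$, the set removed from a sheet $Q$ is contained in finitely many slits and $\bigcup_{\mu>\nu}G_\mu$. By \eqref{proj}, almost every horizontal line and at least one vertical line in $Q$ avoid this set. Hence it has area zero and its complement in $Q$ is connected. Every sheet other than the root is joined by handles to a sheet with a smaller label. So $M$ is connected, and $L^2(M)=\bigoplus_QL^2(Q)$.

\subsection{The limit operator}

Extend $(H_\nu+1)^{-1}$ by zero to $L^2(M)$ and put
\[
\mathcal T_\nu=(H_\nu+1)^{-1}+\sum_l(1+s_l)^{-1}e_{Q^l}\otimes e_{Q^l},
\]
where the sum is over the extra sheets added after stage $\nu$. By \eqref{energy} and \eqref{positive}, the rotation at stage $\nu$ changes the resolvent by at most $CA_{\nu-1}^{-1/3}$. Together with Lemma~\ref{lem:verify}, this shows that $\mathcal T_\nu$ converges in norm to an operator $\mathcal T$. Moreover $(H_\nu+1)^{-1}\to\mathcal T$ strongly.

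\begin{lemma}\label{lem:identify}
One has $\mathcal T=(-\Delta_M^N+1)^{-1}$.
\end{lemma}

\begin{proof}
Let $f\in L^2(M)$ be real. The function $u_\nu=(H_\nu+1)^{-1}f$ minimizes
\[
\mathcal F_\nu(u)=\h_\nu[u]+\|u\|^2-2(f,u).
\]
We have to show that $\mathcal Tf$ minimizes $\mathcal F(u)=\|u\|^2_{H^1(M)}-2(f,u)$. Every compact subset of $M$ lies in $S_\nu$ for large $\nu$. By \eqref{positive} and lower semicontinuity, $\mathcal Tf\in H^1(M)$ and $\mathcal F(\mathcal Tf)\le\liminf\mathcal F_\nu(u_\nu)$. Bounded functions are dense in $H^1(M)$. So it suffices to find, for every bounded real $u\in H^1(M)$, functions $v_\nu\to u$ weakly in $L^2$ with
\begin{equation}\label{recovery}
\limsup_{\nu\to\infty}\big(\h_\nu[v_\nu]+\|v_\nu\|^2\big)\le\|u\|^2_{H^1(M)} .
\end{equation}

We may assume that $|u|\le1$ and $\|\nabla u\|\le1$. By Lemma~\ref{lem:closure} and \eqref{proj}, the projections of $F_\nu$ have measure at most $\varrho_\nu$. Lemma~\ref{lem:fill} therefore provides $v_\nu$ on the sheets with labels less than $A_\nu$. On the other heavy resonators of $H_\nu$, in increasing order of the labels, let $v_\nu$ be its mean over the corresponding cell. On the remaining sheets put $v_\nu=0$. Then $|v_\nu|\le1$, $v_\nu\to u$ weakly, and $\limsup\|v_\nu\|_{H^1}\le\|u\|_{H^1}$.

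It remains to see that the springs of $H_\nu$ contribute nothing in the limit. The internal springs on the sheets with labels at least $A_\nu$ vanish on $v_\nu$. The cell springs contribute at most $CA_\nu^{-1/2}\|\nabla v_\nu\|^2$ by \eqref{poincare} and \eqref{cellspring}. For all other springs we use $|v_\nu|\le1$ and show that the sum of the absolute values of the conductances tends to zero. For the springs (a)--(c) and the anchors this sum is $O(A_\nu^{-1/2})$. For the extra sheets it is a tail of the convergent series $\sum_ls_l|Q^l|$. For the control and the springs in Hypothesis~\ref{hyp2}(i) we use $\rho_\nu\to0$ and the convergence of $\sum\uu(Q,Q')h_Qh_{Q'}$, which follows from the estimates given for \eqref{units}. This proves \eqref{recovery}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Let $\mathcal S$ be the list of all targets. Every term of our dense sequence belongs to $\mathcal S$, so the closure of $\mathcal S\cup\{0\}$ is $\Sigma$. Every number occurs in $\mathcal S$ finitely often, and a number outside $\Lambda$ occurs at most once.

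The targets assigned in Step 3 after stage $\nu$ are at least $\kappa_\nu^2/4$. By Hypothesis~\ref{hyp2}(ii), $\mathcal T_\nu$ therefore differs by $O(\eps_\nu+\kappa_\nu^{-2})$ in norm from an operator with an orthonormal basis of eigenvectors whose eigenvalues are $1$ and the numbers $(1+\sigma)^{-1}$, $\sigma\in\mathcal S$. Passing to the limit and using Lemma~\ref{lem:identify}, we find $\sigma(-\Delta_M^N)=\Sigma$. The multiplicity of a positive isolated point of $\Sigma$ is the number of its occurrences in $\mathcal S$, and $0$ is simple because $M$ is connected. Undoing the rescaling which led to \eqref{dense}, we obtain (ii) and the additional statements.
\end{proof}

\appendix
\section{An estimate for a finite chain}\label{app}

\begin{lemma}\label{lem:chain}
Let $R$ be large, and let $\mathsf A$ be the adjacency matrix of a path with $n$ vertices, $R/2\le n\le R$. Let $\mathcal K$ be a Hilbert space, and let $x\in\R$, $a,\phi\in\mathcal K^n$ and $\xi\in\mathcal K$ satisfy
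\begin{equation}\label{chain}
(-2\mathsf A-x)a=\mathbf e_1\otimes\xi+\phi .
\end{equation}
Put $\mathcal E=\|a\|+R\|\phi\|$. Then
\[
\|a_r\|\le\frac{C\log R}{1+|x|}\,\|\xi\|+CR^{-1/2}\mathcal E\quad(r\le7),\qquad\text{and}\qquad\|\xi\|\le CR^{-1/2}\mathcal E\quad\text{if }|x|\le3 .
\]
\end{lemma}

\begin{proof}
Let $\mathsf G=(-2\mathsf A-x-i/R)^{-1}$. Then
\[
a=\mathsf G\mathbf e_1\otimes\xi+\mathsf G\phi',\qquad\phi'=\phi-ia/R,\quad\|\phi'\|\le\mathcal E/R .
\]
The eigenvalues of $-2\mathsf A$ are $-4\cos\theta_j$, where $\theta_j=\pi j/(n+1)$. The eigenvectors have entries $\sqrt{2/(n+1)}\sin r\theta_j$, and $|\sin r\theta_j|\le r\sin\theta_j$. Hence for $r\le7$ the spectral measure of $\mathbf e_r$ gives mass at most $C/R$ to every interval of length $1/R$. It follows that
\[
\|\mathsf G^*\mathbf e_r\|^2\le CR,\qquad|(\mathsf G\mathbf e_1,\mathbf e_r)|\le\frac{C\log R}{1+|x|},
\]
which gives the first estimate. If $|x|\le3$, there is an eigenvalue within distance $C/R$ of $x$ whose weight for $\mathbf e_1$ is at least $1/(CR)$. Thus $\|\mathsf G\mathbf e_1\|^2\ge R/C$. Since $\|\mathsf G\phi'\|\le\mathcal E$, the second estimate follows.
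\end{proof}

\end{document}
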